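\documentclass[aps,pra,preprint,amsmath,amssymb]{revtex4}

\newcommand{\bk}{\mathbf{k}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bal}{\boldsymbol{\alpha}}
\newcommand{\bbe}{\boldsymbol{\beta}}
\newcommand{\abk}{\hat{\mathbf{k}}}
\newcommand{\abn}{\hat{\mathbf{n}}}
\newcommand{\abz}{\hat{\mathbf{z}}}
\newcommand{\Real}{\mathrm{Re}}

\begin{document}
\title{Sharp Limits to Bell-CHSH Violation under Multi-Mode Detection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The largest Bell-CHSH violation that ideal polarizers can reveal in a photon pair with a spread of momenta is determined. We first show that the value $2\sqrt2$ can be reached if and only if the directions of each photon lie on a certain quartic cone. This corrects the claim that no multi-mode state violates the inequality maximally. We then find in closed form the best value that linear polarizers, or elliptical polarizers sharing a plane, can guarantee over an aperture of any half-angle $\Theta<\pi/2$. For narrow beams the least loss, over all states and orientations, is of order $\Theta^4$ with linear polarizers and of order $\Theta^8$ with elliptical ones. Both coefficients are found exactly, and no polarizers do better.
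\end{abstract}
\maketitle

\section{Introduction}

Since bright sources of polarization-entangled photons became available \cite{Kwiat}, the violation of the Clauser-Horne-Shimony-Holt (CHSH) inequality \cite{CHSH} has become a routine figure of merit, and measured values now come close to the Tsirelson bound $2\sqrt2$ \cite{Tsirelson,Meraner}. The usual description of these experiments gives each photon a single direction. Scattered or focused light, however, reaches the analyzers from many directions. Because the field is transverse, a polarizer does not make the same measurement on all of them.

Aiello and Woerdman \cite{AW} studied this effect by following the CHSH value of the four Bell states as one linear polarizer is tilted. They found that the best orientations change with the tilt, and concluded that no multi-mode state can violate the inequality maximally. They did not bound the loss or optimize over states.

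Related work has taken three directions. Peres, Terno and Lindner described polarization by a $3\times3$ matrix and found discrimination errors of second order in the beam width \cite{PT,LT}. Other authors have studied the entanglement lost when the \emph{state} varies from mode to mode \cite{Velsen,Cande}, and its recovery by compensation or by shaping the aperture \cite{Altepeter,Taninaka}. Finally, the oblique response of polarizers has been modeled \cite{FS,AW07,AML}, measured \cite{Korger}, compensated in displays \cite{Hong} and analyzed for wide-field imagers \cite{Patel}. To our knowledge, the best violation compatible with a given spread of momenta has not been determined.

In this paper we determine it for the polarizer model of Ref.~\cite{AW} and for its elliptical extension. We show that the conclusion of Ref.~\cite{AW} fails for states carried by special quartic cones, and that it holds for all distributions not carried by a quartic cone. We then make it quantitative. Let both photons be accepted within cones of half-angle $\Theta$, and put
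\begin{equation}\label{sigma}
\sigma=\tfrac12(\cos\Theta+\sec\Theta).
\end{equation}
The best CHSH values that fixed polarizers make available for every distribution of light in these cones are exactly
\begin{equation}\label{main1}
S_{\rm lin}=2\sqrt{1+\frac1{\sigma^4}},\qquad
S_{\rm ell}=2\sqrt{1+\frac{4\sigma^2}{(1+\sigma^2)^2}} .
\end{equation}
The first is the optimum over all linear polarizers. The second is the optimum over elliptical polarizers sharing a plane and, for small enough $\Theta$, over all polarizers. If instead the cones are narrow and uniformly illuminated, the least possible deficit $\Delta=2\sqrt2-S$ is
\begin{equation}\label{main2}
\Delta_{\rm lin}\sim\frac{\Theta^4}{12\sqrt2},\qquad
\Delta_{\rm all}\sim\frac{9\,\Theta^8}{2560\sqrt2},
\end{equation}
for linear and for arbitrary polarizers, respectively. Here $\sim$ means that the ratio tends to one as $\Theta\to0$.

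In Sec.~II we optimize over the two-photon state and find when the violation is maximal. In Sec.~III we map the aperture into the hyperbolic plane and derive Eq.~(\ref{main1}). Narrow beams with a general axially symmetric profile are the subject of Sec.~IV. Two other detection schemes are compared in Sec.~V, and Sec.~VI collects our conclusions.

\section{Polarizers and Multi-Mode States}

\subsection{One-photon observables}

Throughout, dot and cross products are bilinear and a bar denotes complex conjugation. For a wave vector $\bk$, let $N=\bk\cdot\bk$ and let $P_\bk=1-\bk\bk^T/N$ project on the transverse plane. In the model of Fainman and Shamir \cite{FS,AW,AW07}, a polarizer with orientation $\bp\in\mathbb C^3$ conserves $\bk$ and transmits the polarization $\be=P_\bk\bp/|P_\bk\bp|$. It therefore measures
\begin{equation}\label{obs}
\hat A(\bk)=2\,\be\,\be^\dagger-P_\bk .
\end{equation}
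The polarizer is linear if $\bp$ is a multiple of a real vector. In that case $\be$ is undefined for $\bk\parallel\bp$. Such isolated directions are omitted below and are assumed to carry no probability.

Korger \emph{et al.} \cite{Korger} found that a real sheet is better described by projecting its absorbing axis. This only reverses the sign of $\hat A$, so our results hold for their geometric model too.

A CHSH test uses two orientations $\bp,\bp'$ in each arm. Define $\gamma(\bk)\in[0,\pi/2]$ by $\cos\gamma=|\be^\dagger\be'|$, so that $2\gamma$ is the angle between the two settings on the Poincar\'e sphere of the mode $\bk$. We introduce the polynomials
\begin{equation}\label{QL}
Q=(\bk\times\bp)\cdot(\bk\times\bar\bp),\qquad
L=\bk\cdot(\bp\times\bp'),\qquad
F=QQ'-2NL\bar L,
\end{equation}
where $Q'$ is built from $\bp'$ and $\bar L=\bk\cdot(\bar\bp\times\bar\bp')$. Since $|P_\bk\bp|^2=Q/N$ and $|P_\bk\bp\times P_\bk\bp'|^2=|L|^2/N$, we have
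\begin{equation}\label{ucs}
u\equiv\sin^2\gamma=\frac{N|L|^2}{QQ'},\qquad
c\equiv\cos2\gamma=1-2u=\frac{F}{QQ'},\qquad
s\equiv\sin2\gamma .
\end{equation}

The quartic form $F$ never vanishes identically. Indeed, on the complex cone $N=0$ it equals $(\bk\cdot\bp)(\bk\cdot\bar\bp)(\bk\cdot\bp')(\bk\cdot\bar\bp')$, and four planes cannot cover this cone.

\subsection{Two-photon states and the Bell-CHSH operator}

Let $\mu$ be the joint distribution of the directions $\bk$ and $\bq$ of the detected photons $A$ and $B$, and let $\langle\cdot\rangle$ denote the average over $\mu$. All four observables conserve momentum, so the CHSH value is
\begin{equation}
S=\bigl\langle\mathrm{Tr}[\rho(\bk,\bq)\hat{\mathcal B}(\bk,\bq)]\bigr\rangle,\qquad
\hat{\mathcal B}=\hat A\otimes(\hat B+\hat B')+\hat A'\otimes(\hat B-\hat B'),
\end{equation}
where $\rho(\bk,\bq)$ is the polarization state in the given pair of modes. We allow arbitrary $\rho(\bk,\bq)$. Any scatterer or optical system placed before the polarizers, and common to both settings, is thereby included.

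Landau's identity $\hat{\mathcal B}^2=4-[\hat A,\hat A']\otimes[\hat B,\hat B']$ \cite{Landau} and the symmetry of the spectrum show that the largest eigenvalue of $\hat{\mathcal B}$ is $2\sqrt{1+s_As_B}$. A superposition over modes of the corresponding eigenvectors is a physical state. The maximum over all states with distribution $\mu$ is therefore
\begin{equation}\label{Smax}
S_{\max}=2\bigl\langle\sqrt{1+s_A(\bk)s_B(\bq)}\bigr\rangle .
\end{equation}
Now $2\sqrt{1+s_As_B}\le\sqrt{2-c_A^2}+\sqrt{2-c_B^2}$ and $\sqrt{2-c^2}\le\sqrt2-c^2/(2\sqrt2)$. Hence every state obeys
\begin{equation}\label{gap}
\Delta=2\sqrt2-S\ \ge\ \frac{\Gamma_A+\Gamma_B}{2\sqrt2},\qquad
\Gamma\equiv\langle c^2\rangle .
\end{equation}
Expanding Eq.~(\ref{Smax}) shows that this bound is attained up to terms of order $\langle c_A^4+c_B^4\rangle$.

To the same accuracy, it is attained by a Bell pair with lossless local scattering. In each mode choose Pauli operators such that $\hat A,\hat A'=\cos\gamma_A\,\hat Z\pm\sin\gamma_A\,\hat X$, and likewise for $B$. Mode-dependent local unitaries can turn a Bell state into the state in which $\hat Z\otimes\hat Z$, $\hat X\otimes\hat Z$, $\hat Z\otimes\hat X$ and $-\hat X\otimes\hat X$ all have mean $1/\sqrt2$. This state gives $S=\sqrt2\,\langle\sqrt{(1+s_A)(1+s_B)}\rangle$, which has the same expansion through second order in $c_A$ and $c_B$.

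\subsection{Maximal violation with many modes}

By Eq.~(\ref{Smax}), \emph{the value $2\sqrt2$ can be reached if and only if, with probability one, the direction of each photon lies on the cone $F=0$ of its polarizers.}

Such cones can contain a continuum of modes. For the linear polarizers $\bp=(1,0,0)$ and $\bp'=(1,1,0)$,
\begin{equation}
F=2Nk_y^2-(k_y^2+k_z^2)(k_x+k_y)^2 .
\end{equation}
On every circle of constant polar angle $0<\theta<\pi/2$, this is positive at $k_x=0$ and negative at $k_y=0$. There are therefore states with modes at all these polar angles that violate the inequality maximally, contrary to the general claim of Ref.~\cite{AW}.

That claim becomes true if the distribution of one photon is not carried by any quartic cone, as happens whenever it has a part with a density. For unit vectors $\bk,\bp,\bp'$ we have $QQ'\le1$, so $\Gamma\ge\langle F^2\rangle$. The right side is continuous and positive on the compact set of orientations. Hence $\Delta$ exceeds a positive constant that is independent of both the state and the polarizers. The rest of this paper finds how large the loss must be.

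\section{Finite Apertures}

Suppose that we know only that each photon arrives within a circular cone of half-angle $\Theta<\pi/2$. Let $s^{\min}$ be the infimum of $s$ over this aperture. By Eq.~(\ref{Smax}), the CHSH value that the polarizers make available for every $\mu$ is
\begin{equation}\label{guar}
\inf_\mu S_{\max}=2\sqrt{1+s_A^{\min}s_B^{\min}} .
\end{equation}
We can thus maximize $s^{\min}$ in each arm separately, and the two apertures need not be equal.

In this section the polarizers are \emph{coplanar}: $\abn\cdot\bp=\abn\cdot\bp'=0$ for a real unit vector $\abn$. This describes two sheets used in the same holder, and it includes every pair of linear polarizers. The axis $\abn$ may be tilted arbitrarily with respect to the aperture.

\subsection{Polarizers and the hyperbolic plane}

If $\bp\parallel\bp'$, or if the interior of the aperture meets the plane $\abn\cdot\bk=0$, then $s^{\min}=0$. We may therefore assume that $\abn\cdot\bk>0$ on the aperture. The case of tangency follows by shrinking $\Theta$ and taking a limit.

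Let $\theta,\phi$ be polar angles about $\abn$. To each direction we assign the point
\begin{equation}\label{xmap}
x=(\cosh\lambda,\ \sinh\lambda\cos2\phi,\ \sinh\lambda\sin2\phi),\qquad
e^\lambda=\sec\theta,
\end{equation}
of the hyperbolic plane $x_0^2-x_1^2-x_2^2=1$. Lorentz geometry is a familiar tool for partial polarizers \cite{Samuel,Lages}; here the rapidity $\lambda$ comes from oblique incidence.

Take $|\bp|=|\bp'|=1$ and let $\ba,\ba'$ be their unit Stokes vectors, with the third component measuring circular polarization. For unit $\bk$,
\begin{equation}
Q=1-\tfrac12\sin^2\theta\,(1+a_1\cos2\phi+a_2\sin2\phi)=[x,\ba]\cos\theta,
\end{equation}
where $[x,\ba]\equiv x_0-x_1a_1-x_2a_2$. Also $|L|^2=\frac12(1-\ba\cdot\ba')\cos^2\theta$. It follows that
\begin{equation}\label{uhyp}
\frac1u=\frac{2\,[x,\ba]\,[x,\ba']}{1-\ba\cdot\ba'} .
\end{equation}

If the aperture is centered on $\abn$, its image is the hyperbolic disk about $(1,0,0)$ of radius
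\begin{equation}
\Lambda=\ln\sec\Theta,\qquad\cosh\Lambda=\sigma .
\end{equation}
We now show that \emph{for any tilt the image contains a disk of radius $\Lambda$.} The argument uses only classical properties of the hyperbolic metric \cite{BM} and of Blaschke products.

Let $\zeta=\tan(\theta/2)e^{i\phi}$ be the stereographic coordinate. Since $\tanh(\lambda/2)=\tan^2(\theta/2)$, the Poincar\'e-disk coordinate of $x$ is $\omega=\zeta^2$. In the $\zeta$ plane the aperture is a disk inside $|\zeta|<1$. It is therefore the image of some disk $|w|\le w_0$ under an automorphism $b$ of the unit disk. Its diameter in the metric $2|d\zeta|/(1-|\zeta|^2)$ is
\begin{equation}
\int_{\theta_0-\Theta}^{\theta_0+\Theta}\sec\theta\,d\theta,
\end{equation}
where $\theta_0$ is the tilt. This is least for $\theta_0=0$, so $w_0\ge\tan(\Theta/2)$.

Now let $\omega$ lie within hyperbolic distance $\Lambda$ of $b(0)^2$. The function
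\begin{equation}
\frac{b(w)^2-\omega}{1-\bar\omega\,b(w)^2}
\end{equation}
is a Blaschke product of degree two. Its modulus at $w=0$ is the product of the moduli of its two zeros, and this is at most $\tanh(\Lambda/2)=\tan^2(\Theta/2)$. One zero therefore satisfies $|w|\le w_0$. So $\omega$ belongs to the image of the aperture, as claimed.

\subsection{Linear polarizers}

For two linear polarizers enclosing an angle $\delta$, we may take $\ba,\ba'=(\cos\delta,\pm\sin\delta,0)$. Equation (\ref{uhyp}) becomes
\begin{equation}
\frac1u=\cosh^2d,\qquad
\sinh d=\frac{x_0\cos\delta-x_1}{\sin\delta},\qquad
s=\frac{2|\sinh d|}{\cosh^2d}.
\end{equation}
Here $d$ is the signed distance of $x$ from the geodesic $x_1=x_0\cos\delta$. On a disk of radius $\Lambda$, it runs through an interval of length $2\Lambda$.

Write $s^{\min}=2y/(1+y^2)$ with $0<y\le1$. Then $y\le|\sinh d|\le1/y$ on the whole aperture, and $d$ cannot change sign. Hence $\mathrm{arsinh}(1/y)-\mathrm{arsinh}\,y\ge2\Lambda$. Taking the hyperbolic cosine of both sides gives $2/s^{\min}-1\ge2\sigma^2-1$, that is,
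\begin{equation}\label{slin}
s^{\min}\le\frac1{\sigma^2}.
\end{equation}

Equality holds for untilted polarizers with
\begin{equation}
\cot\delta=\sigma .
\end{equation}
Indeed, $d$ then ranges over $[d_0-\Lambda,d_0+\Lambda]$ with $\sinh d_0=\cosh\Lambda$, and $\sinh(d_0-\Lambda)\sinh(d_0+\Lambda)=1$. This proves the first formula in Eq.~(\ref{main1}).

\subsection{Elliptical polarizers}

Now let $\ba$ and $\ba'$ be arbitrary, and let $x_*$ be the center of a disk of radius $\Lambda$ in the image of the aperture. Its boundary points are $x_*\cosh\Lambda+n\sinh\Lambda$, where $n$ is a unit tangent vector at $x_*$. The tangent plane is two-dimensional, so we can choose $n$ to satisfy the single linear condition
\begin{equation}
\frac{[n,\ba]}{[x_*,\ba]}=\frac{[n,\ba']}{[x_*,\ba']}\equiv y .
\end{equation}
Reversing $n$ if necessary, we have $y\ge0$. At this boundary point $x$, Eq.~(\ref{uhyp}) gives
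\begin{equation}\label{ratio}
\frac{u(x_*)}{u(x)}=(\cosh\Lambda+y\sinh\Lambda)^2\ge\sigma^2 .
\end{equation}
If $|c|\le\epsilon$ on the aperture, then $(1-\epsilon)/2\le u\le(1+\epsilon)/2$. Equation (\ref{ratio}) therefore implies
\begin{equation}\label{sell}
\sup|c|\ge\frac{\sigma^2-1}{\sigma^2+1},\qquad
s^{\min}\le\frac{2\sigma}{1+\sigma^2}.
\end{equation}

To attain this bound, take untilted polarizers with the same ellipticity and handedness and with crossed major axes:
\begin{equation}\label{pair}
\bp=(\cos\chi,\ i\sin\chi,\ 0),\qquad
\bp'=(\sin\chi,\ i\cos\chi,\ 0),\qquad
\kappa\equiv\cos2\chi .
\end{equation}
For this pair Eq.~(\ref{uhyp}) reads
\begin{equation}\label{upair}
\frac1u=\frac{1+(1-\kappa^2\cos^22\phi)\sinh^2\lambda}{\kappa^2},
\end{equation}
so that $\kappa^2/\sigma^2\le u\le\kappa^2$. The choice $\kappa^2=\sigma^2/(1+\sigma^2)$ gives equality in Eq.~(\ref{sell}). This proves the second formula in Eq.~(\ref{main1}).

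The gain over linear polarizers is large. For $\Theta=30^\circ,45^\circ,60^\circ$ we have $\sigma^2=49/48,\ 9/8,\ 25/16$. The deficits $2\sqrt2-S_{\rm lin}$ are then $0.029$, $0.15$ and $0.45$, whereas the deficits $2\sqrt2-S_{\rm ell}$ are $7.5\times10^{-5}$, $2.4\times10^{-3}$ and $0.034$.

We shall see in Sec.~IV\,E that coplanarity is not needed for small apertures. It is needed for very wide ones. For an aperture centered on $\abz$, take $\bp=(\sqrt{\sec\Theta},1,0)$ and $\bp'=(\sqrt{1+\sec\Theta},0,i)$. For unit $\bk$ one finds $|L|^2=Q$ and
\begin{equation}
1/u=1+(1+\sec\Theta)k_y^2+k_z^2\sec\Theta,
\end{equation}
which lies between $1+\cos\Theta$ and $2+\sec\Theta$. As $\Theta\to\pi/2$ this gives $s^{\min}\sim2\sqrt{\cos\Theta}$, while the coplanar optimum is only about $4\cos\Theta$.

\section{Narrow Beams}

We now fix the illumination and minimize $\Gamma$, with no assumption of coplanarity. Center the aperture on $\abz$, put $t=\tan\Theta$, and write the directions as $\bk=(t\bY,1)$ with $|\bY|\le1$.

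We assume that, as $\Theta\to0$, the distribution of $\bY$ converges weakly to a rotationally invariant profile $\nu$ whose support contains at least three values of $|\bY|$. Its moments are denoted by $m_j=\int|\bY|^jd\nu$. No nonzero polynomial of degree at most four vanishes on such a support. For these polynomials and small $t$, the root mean square is therefore uniformly equivalent to the size of the coefficients.

We consider sequences $t\to0$, allow the polarizers to depend on $t$, and pass to subsequences when convenient.

\subsection{Expansion about the beam axis}

Write $\bk=(\bX,z)$ and $\bp=(\bv,\xi)$, with $r^2=\bX\cdot\bX$ and $\bX\wedge\bv=X_1v_2-X_2v_1$. When $\bv$ and $\bv'$ are nonzero, we normalize them to unit length and define
\begin{gather}
g=\bar\bv\cdot\bv',\qquad D=\bv\wedge\bv',\qquad\bV=\xi'\bv-\xi\bv',\nonumber\\
h=|\xi|^2r^2-(\bX\cdot\bv)(\bX\cdot\bar\bv),\qquad
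\ell=-2\bX\cdot\Real(\bar\xi\bv),
\end{gather}
and similarly $h',\ell'$. Then $|g|^2+|D|^2=1$, $Q=N+h+z\ell$ and $L=zD+\bX\wedge\bV$. Using $z^2=N-r^2$, we obtain
\begin{equation}\label{Fexp}
F=N(z^2E_0+zE_1+E_2)+z(h\ell'+h'\ell)+hh'-r^2\ell\ell',
\end{equation}
where
\begin{align}
E_0&=1-2|D|^2,\nonumber\\
E_1&=\ell+\ell'-4\,\Real(\bar D\,\bX\wedge\bV)\nonumber\\
&=2\bX\cdot\Real\bigl[(\bar\xi-2g\bar\xi')\bv+(\bar\xi'-2\bar g\bar\xi)\bv'\bigr],\label{E}\\
E_2&=r^2+h+h'+\ell\ell'-2|\bX\wedge\bV|^2 .\nonumber
\end{align}
The second form of $E_1$ follows from $\bar D\,\bX\wedge\bv=\bX\cdot(\bar g\bar\bv-\bar\bv')$ and $\bar D\,\bX\wedge\bv'=\bX\cdot(\bar\bv-g\bar\bv')$. The trace of the quadratic form $E_2$ is
\begin{equation}\label{T}
T=4\,\Real(\bar\xi\bv)\cdot\Real(\bar\xi'\bv')+4\,\Real(\xi\bar\xi'g).
\end{equation}
Let $F_j$ denote the part of $F(\bX,1)$ of degree $j$ in $\bX$. Then $F_0=E_0$, $F_1=E_1$ and $F_2=E_2+r^2E_0$.

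\subsection{Linear polarizers}

For untilted linear polarizers at $\pm\pi/8$ to the $x$ axis, $c/t^2$ tends uniformly to $-|\bY|^2\cos2\phi/\sqrt2$. Thus $\Gamma\sim m_4t^4/4$. To see that this is optimal, take any real $\bp,\bp'$ with $\Gamma=O(t^4)$.

We first exclude orientations close to the beam axis. Scale $\bp$ so that $|\bv|^2+t^2\xi^2=1$, put $\tilde\xi=t\xi$, and do the same for $\bp'$. Then $Q=|\bv-\tilde\xi\bY|^2+t^2(\bY\wedge\bv)^2$ is bounded, and $F$ converges to
\begin{equation}
|\bv-\tilde\xi\bY|^2|\bv'-\tilde\xi'\bY|^2
-2\bigl[(\bv-\tilde\xi\bY)\wedge(\bv'-\tilde\xi'\bY)\bigr]^2 .
\end{equation}
This limit must vanish because $\Gamma\to0$. Its quartic part gives $\tilde\xi\tilde\xi'=0$. If, say, $\tilde\xi'=0$, its quadratic part $\tilde\xi^2[|\bY|^2-2(\bY\wedge\bv')^2]$ gives $\tilde\xi=0$ as well.

We may thus return to the normalization $|\bv|=|\bv'|=1$, in which $QQ'\to1$ uniformly. The coefficients of $F(t\bY,1)/t^2$ are then bounded, so $E_0=O(t^2)$ and $E_1=O(t)$. The first estimate gives $g^2\to1/2$. The second, by Eq.~(\ref{E}) and $1-4g^2\to-1$, gives $\xi,\xi'=O(t)$.

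With a suitable origin of $\phi$, it follows that $c/t^2$ tends to $-|\bY|^2\cos2\phi/\sqrt2$ plus a polynomial of degree at most one. The two parts are orthogonal with respect to $\nu$. Hence
\begin{equation}\label{Glin}
\inf_{\rm linear}\Gamma\sim\frac{m_4}{4}\,\Theta^4 .
\end{equation}

\subsection{The flattest pair of polarizers}

Elliptical polarizers can cancel more terms of $F$. We show that \emph{if $\bv,\bv'\ne0$ and $F_0=F_1=F_2=F_3=0$, then the polarizers are those of Eq.~(\ref{pair}) with $\chi=\pi/8$, up to phases, a rotation about $\abz$ and a common complex conjugation.} We call this the flat pair.

By Eq.~(\ref{Fexp}), the hypothesis means
\begin{equation}\label{flat}
E_0=E_1=E_2=0,\qquad h\ell'+h'\ell=0,
\end{equation}
and then $F=hh'-r^2\ell\ell'$ depends only on $\bX$. In particular $|g|^2=1/2$ and $T=0$.

Choose the phases so that $\xi,\xi'\ge0$, and write $\bv=\bal+i\bbe$ and $\bv'=\bal'+i\bbe'$ with real vectors. The form $h$ vanishes identically only if $\bv$ is circular and $\xi^2=1/2$, in which case $\ell\ne0$. The last condition in Eq.~(\ref{flat}) therefore shows that $\ell$ and $\ell'$ are both zero or both nonzero.

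Suppose first that both are nonzero, so that $\xi,\xi'>0$ and $\bal,\bal'\ne0$. Evaluating $h\ell'+h'\ell=0$ at a vector orthogonal to $\bal$ gives
\begin{equation}\label{star}
(\bal\wedge\bal')\bigl[\xi^2|\bal|^2-(\bal\wedge\bbe)^2\bigr]=0 .
\end{equation}
The same condition gives the polynomial identity $\ell F=-\ell'(h^2+r^2\ell^2)$. We evaluate this at the complex point $\bk=\bp$, where $Q=L=0$ and hence $F=0$. With $w=\bv\cdot\bv$, we have there $r^2=w$, $h=(\xi^2-1)w$ and $\ell=-\xi(w+1)$. Thus
\begin{equation}
(\bal'\cdot\bv)\,w\,(w+\xi^2)(\xi^2w+1)=0 .
\end{equation}
If $\bal'\cdot\bv$ vanished, both $\bal$ and $\bbe$ would be orthogonal to $\bal'$, contradicting Eq.~(\ref{star}). So $w\in\{0,-\xi^2,-\xi^{-2}\}$. Since $w=|\bal|^2-|\bbe|^2+2i\bal\cdot\bbe$, it follows that $\bal\perp\bbe$ and $\bbe\ne0$. The same holds for the primed vectors. There are now two possibilities.

If $\bal\parallel\bal'$, then $\bbe\parallel\bbe'$ and $g=\bal\cdot\bal'+\bbe\cdot\bbe'$ is real. The condition $T=0$ gives $\bbe\cdot\bbe'=-2\bal\cdot\bal'$. Hence $3|g|=|\bal||\bal'|+|\bbe||\bbe'|\le1$, which contradicts $|g|^2=1/2$.

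If $\bal\nparallel\bal'$, Eq.~(\ref{star}) gives $\xi^2=|\bbe|^2<1$ and $w=1-2\xi^2$. Of the three allowed values only $w=0$ remains, and likewise $w'=0$. Both $\bv$ and $\bv'$ are then circular, so $|g|$ is $0$ or $1$. This is again a contradiction.

We conclude that $\ell=\ell'=0$, that is, $\xi\bal=\xi'\bal'=0$. If $\xi\xi'>0$, then $g$ is real and $T=4\xi\xi'g\ne0$, which is excluded. If $\xi>0=\xi'$, then $\bv=i\bbe$, and $E_1=0$ gives $\Real(\bar g\bv')=0$. So $\bv'$ is a phase times a real unit vector $\mathbf f$ with $(\bbe\cdot\mathbf f)^2=1/2$, and
\begin{equation}
E_2=(1-\xi^2)r^2+(2\xi^2-1)(\bX\cdot\mathbf f)^2-(\bX\cdot\bbe)^2 .
\end{equation}
In a frame aligned with $\mathbf f$ this has a nonzero mixed term, which is also excluded. The case $\xi'>0=\xi$ is symmetric.

Only $\xi=\xi'=0$ is left. In terms of Stokes vectors, $E_2=0$ says that $(a_1',a_2')=-(a_1,a_2)$, and $E_0=0$ says that $\ba\cdot\ba'=0$. Thus $a_3=a_3'=\pm1/\sqrt2$, which is the flat pair. For it,
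\begin{equation}\label{F4}
F=hh'=\frac{r^4}{16}\,(3-\cos4\phi).
\end{equation}

We also need to know the effect of small longitudinal components. Fix $\bv,\bv'$ at their flat values and write $\xi=\xi_1+i\xi_2$, $\xi'=\xi_1'+i\xi_2'$. Equations (\ref{E}) and (\ref{T}) give
\begin{align}
E_1&=2\cos\tfrac\pi8\,\Bigl\{\bigl[(\sqrt2-1)\xi_1-\xi_1'\bigr]X_1
+\bigl[(\sqrt2-1)\xi_2'-\xi_2\bigr]X_2\Bigr\},\nonumber\\
T&=3\sqrt2\,(\xi_1\xi_1'+\xi_2\xi_2').
\end{align}
The quadratic form $T$ is positive definite on the subspace where $E_1$ vanishes. Let $\|E_1\|$ be the norm of the coefficient vector of $E_1$. Then $T+K\|E_1\|^2$ is positive definite for some large $K$. By continuity there is a $K_0>0$ such that
\begin{equation}\label{coerc}
T\ge K_0\,\eta^2-K\|E_1\|^2,\qquad\eta^2\equiv|\xi|^2+|\xi'|^2,
\end{equation}
for all $\bv,\bv'$ near the flat values.

\subsection{Arbitrary polarizers}

Take the pair (\ref{pair}) with $\kappa^2=\frac12+\frac3{32}m_4t^4$. By Eq.~(\ref{upair}), $c/t^4$ tends uniformly to $[\,|\bY|^4(3-\cos4\phi)-3m_4]/16$. Therefore
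\begin{equation}\label{Gall}
\Gamma\sim\frac{19m_8-18m_4^2}{512}\,\Theta^8 .
\end{equation}
To prove that no polarizers do better, consider any sequence with $\Gamma=O(t^8)$.

First normalize $|\bp|=|\bp'|=1$, so that the orientations converge and $QQ'$ is bounded. The coefficients of $F(t\bY,1)/t^4$ are bounded, so $F_j=O(t^{4-j})$. The limiting pair thus has $F=F_4$, and $F_4\ne0$ by Sec.~II\,A. In particular, $\langle F^2\rangle/t^8$ stays away from zero. If $\bv$ or $\bv'$ tended to zero, $QQ'$ would tend to zero uniformly on the aperture and $\Gamma/t^8$ would diverge. The limit is therefore the flat pair.

Now normalize $|\bv|=|\bv'|=1$, so that $QQ'\to1$. Then $c/t^4$ converges to a polynomial whose quartic part is given by Eq.~(\ref{F4}). Its average over $\phi$ is
\begin{equation}
\mathrm{const}+\tau|\bY|^2+\tfrac3{16}|\bY|^4,\qquad
\tau=\lim\frac{T}{2t^2}.
\end{equation}
Since $E_1=O(t^3)$, Eq.~(\ref{coerc}) shows that $\tau\ge0$.

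The covariance of $|\bY|^2$ and $|\bY|^4$ is nonnegative, so the mean square of this angular average is at least $\frac9{256}(m_8-m_4^2)$. The term in $\cos4\phi$ is orthogonal to all the others and adds $m_8/512$. The sum is the coefficient in Eq.~(\ref{Gall}), which is therefore optimal.

The bound (\ref{gap}) is attained to leading order by the polarizers we have exhibited. For equal apertures and profiles, and for any momentum correlations between the photons, the least deficits are thus
\begin{equation}\label{Dfinal}
\Delta_{\rm lin}\sim\frac{m_4}{4\sqrt2}\,\Theta^4,\qquad
\Delta_{\rm all}\sim\frac{19m_8-18m_4^2}{512\sqrt2}\,\Theta^8 .
\end{equation}
Uniform illumination has $m_4=1/3$ and $m_8=1/5$, which gives Eq.~(\ref{main2}).

\subsection{The exact bound for small apertures}

We can now show that \emph{there is a $\Theta_0>0$ such that Eq.~(\ref{sell}) holds for all pairs of polarizers when $\Theta<\Theta_0$.}

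Otherwise there would be a sequence of counterexamples with $t\to0$ and $\sup|c|=O(t^4)$. Applying Sec.~IV\,D with uniform illumination, we may assume that it converges to the flat pair. As in Sec.~III\,C, it suffices to find a point on the rim $r=t$, $z=1$ where $u\le u(\abz)/\sigma^2$. Put $R=1+t^2/2$. Since $u(\abz)=|D|^2$ and $\sigma^2=R^2/(1+t^2)$, we need a rim point where
\begin{equation}
H\equiv QQ'-R^2|L|^2/|D|^2\ge0 .
\end{equation}

The quadratic form $|\bX\cdot\bv|^2-|\bX\cdot\bv'|^2$ is traceless, so it vanishes at two orthogonal rim vectors $\bX_+$ and $\bX_-$. There $|\bX_\pm\cdot\bv|^2=|\bX_\pm\cdot\bv'|^2=t^2/2\pm y$ for some $y$. The mean of $H$ over the four points $\pm\bX_+,\pm\bX_-$ is
\begin{align}
H_{\rm av}={}&(R+t^2|\xi|^2)(R+t^2|\xi'|^2)+y^2
+2t^2\,\Real(\bar\xi\bv)\cdot\Real(\bar\xi'\bv')\nonumber\\
&-R^2\Bigl(1+\frac{t^2|\bV|^2}{2|D|^2}\Bigr)
\ \ge\ t^2\bigl[\tfrac12T-o(\eta^2)\bigr].
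\end{align}
Here we used $R\to1$ and $|D|^2\to1/2$.

The part of $H$ that is odd in $\bX$ equals $E_1(\bX)+o(t\eta)$. The largest of the four values of $H$ is therefore at least $H_{\rm av}$, and also at least $H_{\rm av}+\frac12t\|E_1\|-o(t\eta)$.

If $K\|E_1\|^2\le K_0\eta^2/2$, Eq.~(\ref{coerc}) gives $H_{\rm av}\ge0$ for small $t$. In the opposite case, $t\|E_1\|$ exceeds a fixed multiple of $t\eta$ and dominates the possible negative part of $H_{\rm av}$, which is $O(t^2\eta^2)$. In both cases $H\ge0$ at one of the four points, so no such counterexamples exist.

\section{Other Detection Schemes}

The exponents in Eq.~(\ref{Dfinal}) are properties of the analyzer. Two other schemes that do not resolve the momentum make this clear.

\subsection{Measurements of the $3\times3$ density matrix}

In the scheme of Refs.~\cite{PT,LT}, the observables are $P_\bk MP_\bk$, where $M$ is a fixed Hermitian $3\times3$ matrix with $-1\le M\le1$. Since $S$ is linear in each $M$, it suffices to consider extreme points. The choice $M=\pm1$ gives $S\le2$. Otherwise $M=\pm(2\bp\bp^\dagger-1)$ with $|\bp|=1$, and the observable is
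\begin{equation}
\pm\bigl[(1-\varepsilon)\hat A-\varepsilon\bigr],\qquad\varepsilon=|\abk\cdot\bp|^2 .
\end{equation}

Regard the largest eigenvalue of $\hat{\mathcal B}$ as a function of the four Poincar\'e-sphere directions and the four numbers $\varepsilon_i$. It equals $2\sqrt2$ only when all $\varepsilon_i$ vanish and $c_A=c_B=0$. There it is simple, and its derivative with respect to each $\varepsilon_i$ is $-\sqrt2$. By continuity and compactness, for each small $\delta>0$ there is a $\delta'>0$ such that the deficit in every pair of modes is at least
\begin{equation}
\min\Bigl\{\delta',\ (\sqrt2-\delta)\sum_i\varepsilon_i\Bigr\}.
\end{equation}

Each $\varepsilon_i$ varies by only $O(\Theta)$ over the aperture. So either $\Delta$ stays away from zero, or the second entry is the smaller one in all modes. Moreover, $\langle\varepsilon_i\rangle$ is at least the lowest eigenvalue of $\langle\abk\abk^T\rangle$, which is asymptotic to $m_2\Theta^2/2$. Real transverse orientations at $45^\circ$ to each other attain the resulting bound. For the narrow beams of Sec.~IV, the least deficit in this scheme is therefore
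\begin{equation}
\Delta_{3\times3}\sim2\sqrt2\,m_2\,\Theta^2 .
\end{equation}

\subsection{Huygens polarizers}

Consider instead an analyzer that selects the polarization radiated by a Huygens source, which is a balanced pair of crossed electric and magnetic dipoles. This polarization is well known in antenna theory \cite{Ludwig}. For $\bp\perp\abz$, with radial and azimuthal components $p_r$ and $p_\phi$, it is
\begin{equation}
P_\bk\bp-\abk\times(\abz\times\bp)
=(1+\cos\theta)\,(p_r\hat{\boldsymbol\theta}+p_\phi\hat{\boldsymbol\phi}).
\end{equation}
Up to a factor this is a rigid rotation of $\bp$, so $\gamma$ does not depend on $\bk$. Equation (\ref{Smax}) then gives $2\sqrt2$ for every distribution that avoids the backward direction. Transversality and momentum spread alone therefore impose no loss on an ideal analyzer.

\section{Summary and Outlook}

We have turned the qualitative statement of Ref.~\cite{AW} into sharp bounds. Multi-mode states can reach the Tsirelson bound behind ideal polarizers, but only when their directions lie on the quartic cones defined by those polarizers. For a finite aperture, the best guaranteed violation is given by Eq.~(\ref{main1}), together with explicit optimal settings. Within the coplanar class, tilting the polarizers never improves it.

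For narrow beams, the least loss is of order $\Theta^2$ for measurements of the $3\times3$ density matrix, $\Theta^4$ for linear polarizers and $\Theta^8$ for arbitrary polarizers. The last order is reached only near one pair of elliptical polarizers, with crossed axes and ellipticity angle $\pi/8$. It also requires a state matched to the polarizers mode by mode, and to leading order a Bell pair with lossless local optics is enough.

Two questions remain open. We have not computed $\Theta_0$, nor the optimum over non-coplanar elliptical polarizers at wide apertures, where the example of Sec.~III\,C shows that a different geometry wins. Our bounds also refer to ideal projectors. The finite, angle-dependent extinction of real sheets \cite{Korger} will decide how much of the predicted gain can be observed.

\end{document}
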